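\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,fullpage}
\usepackage{amsmath,esint}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{{\operatorname{loc}}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of higher integrability]{A short proof of higher integrability for parabolic systems with Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the higher integrability theorem of H\"ast\"o and Ok for parabolic systems with Orlicz growth, in the full range of exponents and with the same estimate. The energy inequality is started from one well-chosen time, and its flux term is estimated by mollifying in space. As a result, neither an interpolation inequality nor a bound in $L^\infty(L^2)$ is needed. Hole filling on level sets then completes the proof.
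\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

For elliptic systems, the reverse H\"older inequality behind higher integrability follows at once from the Caccioppoli and Sobolev--Poincar\'e inequalities. The parabolic proofs are much longer. One reason is that the time derivative contributes a quadratic term to the Caccioppoli inequality, whatever the growth of the system, and the Sobolev--Poincar\'e inequality in space does not control the integral of this term over time. We show that it suffices to estimate the quadratic term at a single time, and that the rest of the argument then becomes elementary.

Let $\Omega\subset\R^n$, $n\ge2$, be open and let $I\subset\R$ be an interval. The object of our study is the system
\begin{equation}\label{maineq}
\partial_t u-\dv A(z,u,Du)=0\quad\text{in }\ \Omega_I:=\Omega\times I
\end{equation}
for a function $u:\Omega_I\to\R^N$ of $z=(x,t)$, with spatial gradient $Du$. For some $0<\nu\le\Lambda$, the nonlinearity $A:\Omega_I\times\R^N\times\R^{Nn}\to\R^{Nn}$ is subject to\footnote{In \cite{HO21} the upper bound is imposed on each row of $A$, which changes $\Lambda$ by at most a factor $\sqrt N$. The 2019 preprint of \cite{HO21} misprints the lower bound as $\nu\phi(|\xi|)/|\xi|$; its proofs use the form given here.}
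\begin{equation}\label{A-condition}
|A(z,v,\xi)|\le\Lambda\frac{\phi(|\xi|)}{|\xi|}
\quad\text{and}\quad
A(z,v,\xi)\cdot\xi\ge\nu\phi(|\xi|).
\end{equation}
Here $\phi$ is a weak $\Phi$-function with the properties (aInc)$_p$ and (aDec)$_q$, recalled in Section~\ref{sec2}, and
\begin{equation}\label{pq-range}
p_0:=\frac{2n}{n+2}<p\le q<\infty.
\end{equation}
The model case is $A=\phi'(|Du|)Du/|Du|$, and the choice $\phi(t)=t^p$ leads to the parabolic $p$-Laplacian.

By a \textit{local weak solution} we mean a function $u\in L^1_\loc(I;W^{1,1}_\loc(\Omega,\R^N))$ such that $\phi(|Du|)\in L^1_\loc(\Omega_I)$, the function $A(\cdot,u,Du)$ is measurable, and \eqref{maineq} holds in the sense of distributions. The definition in \cite{HO21} also asks that $u\in L^\infty(I;L^2(\Omega,\R^N))$, which we shall not use.

Higher integrability through reverse H\"older inequalities goes back to Gehring \cite{Geh73} and, for elliptic systems, to Meyers and Elcrat \cite{ME75}. Giaquinta and Struwe \cite{GS82} treated parabolic systems with quadratic growth. Kinnunen and Lewis \cite{KL00} reached all $p>p_0$ by a stopping time argument in the intrinsic cylinders of DiBenedetto \cite{DiB93}. Their method has been carried over to variable exponents \cite{BD11} and double phase systems \cite{KKM23}, among other settings.

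The Orlicz case is due to H\"ast\"o and Ok \cite{HO21}, whose proof does not separate degenerate from singular systems. They later gave a unified treatment of generalized Orlicz growth \cite{HO25}. Both papers pass from a Caccioppoli inequality through parabolic Sobolev--Poincar\'e inequalities to a reverse H\"older inequality, and conclude by a covering argument and Fubini's theorem. For $p$-growth, Kim and Kinnunen \cite{KK26} have recently derived the reverse H\"older inequality from the self-improvement of parabolic Poincar\'e inequalities.

The result we reprove is the main theorem of \cite{HO21}. In its statement,
\begin{equation}\label{D-def}
\D(t):=\min\big\{t^2,\phi(t)^{\frac{n+2}{2}}t^{-n}\big\}
\quad\text{and}\quad
\D^{-1}(m):=\inf\{t>0:\D(t)\ge m\}.
\end{equation}

\begin{theorem}[H\"ast\"o--Ok]\label{mainthm}
Suppose that the weak $\Phi$-function $\phi:[0,\infty)\to[0,\infty)$ satisfies {\normalfont(aInc)}$_p$ and {\normalfont(aDec)}$_q$ with constant $L\ge1$, and that \eqref{A-condition} and \eqref{pq-range} hold. Then there are $\epsilon,c>0$, depending only on $n,N,p,q,L,\nu,\Lambda$, such that every local weak solution of \eqref{maineq} satisfies
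\[
\fint_{Q_\rho}\phi(|Du|)^{1+\epsilon}\,dz
\le c\bigg[(\phi\circ\D^{-1})\bigg(\fint_{Q_{2\rho}}\phi(|Du|)\,dz\bigg)\bigg]^\epsilon
\fint_{Q_{2\rho}}\phi(|Du|)\,dz
\]
whenever $Q_{2\rho}\Subset\Omega_I$. In particular, $\phi(|Du|)\in L^{1+\epsilon}_\loc(\Omega_I)$.
\end{theorem}

For $\phi(t)=t^p$ this is the theorem of Kinnunen and Lewis, so the proof below covers that result as well.

Our argument differs from the earlier ones in three places. First, we use no cut-off function in time. We start the energy inequality at a time when $Du$ is no larger in $L^{p_0}$ than it is on the whole cylinder. The quadratic term then lives on this one slice, where the ordinary Sobolev--Poincar\'e inequality applies. Second, in the flux term $\int|A||u|\,dz$ we compare $u$ with its spatial mollification at a small fixed scale $h$. The equation bounds the mollification pointwise, and the difference costs only $ch$ times the energy. Third, we deduce that a fixed portion of the energy of a stopping cylinder lies where $|Du|$ is comparable to the stopping level. Hole filling turns this into geometric decay of the energy on superlevel sets.

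Several tools of \cite{HO21} thereby drop out: the supremum estimate in time, the Gagliardo--Nirenberg and Poincar\'e inequalities for Orlicz functions, both uses of the iteration lemma, and the truncation of the gradient. We also need no conjugate function and no regularization of $\phi$. Besides basic facts of integration theory, we quote only the Sobolev--Poincar\'e inequality in a ball, Vitali's covering lemma and Lebesgue's differentiation theorem.

The individual devices have well-known sources. The stopping time and covering argument is that of \cite{KL00}, and the Orlicz cylinders and the function $\D$ are taken from \cite{HO21}. Choosing a good initial time is common practice for evolution equations. The comparison with a spatial mollification is familiar from Kruzhkov's lemma \cite{Kru69} and from compactness theorems of Aubin--Lions type \cite{Sim87}. Hole filling is due to Widman \cite{Wid71}. Obtaining higher integrability from a density estimate on stopping cubes is an idea of Coifman and Fefferman \cite{CF74}, and summing over a geometric sequence of levels is as in Caffarelli and Peral \cite{CP98}. What we believe to be new is the use of these devices to obtain Lemma~\ref{lem:energy}, and the resulting proof.

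Section~\ref{sec2} collects notation and elementary inequalities. Section~\ref{sec3} contains the two local estimates, and Theorem~\ref{mainthm} is deduced from them in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}

Constants denoted by $c$ are positive, may change from line to line, and depend only on the \textit{data} $n,N,p,q,L,\nu,\Lambda$. A barred integral is an average. As in \cite{HO21}, we put $\phi_1(a):=\phi(a)/a$ and $\phi_2(a):=\phi(a)/a^2$ for $a>0$, and we let $\phi_1(0):=0$. For $w=(y,\tau)$ and $r,\lambda>0$, the standard and intrinsic cylinders are
\[
Q_r(w):=B_r(y)\times(\tau-r^2,\tau+r^2),
\qquad
Q^\lambda_r(w):=B_r(y)\times\Big(\tau-\frac{r^2}{\phi_2(\lambda)},\tau+\frac{r^2}{\phi_2(\lambda)}\Big).
\]
We omit the center when it is understood.

For fixed $\lambda$, the intrinsic cylinders are the balls of the metric
\[
\max\big\{|x-y|,\sqrt{\phi_2(\lambda)|t-\tau|}\big\},
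\]
for which Lebesgue measure is doubling. Hence two classical results are available \cite[Theorems~1.2 and~1.8]{Hei01}. By Vitali's lemma, every family of such cylinders with bounded radii has a countable disjoint subfamily which, after the radii are multiplied by $5$, covers the union of the family. By Lebesgue's theorem, the averages of a locally integrable function over $Q^\lambda_r(w)$ tend to its value at $w$ as $r\to0$, for almost every $w$.

\subsection{Orlicz functions}

We use the terminology of \cite{HH19}. Conditions (aInc)$_p$ and (aDec)$_q$ with constant $L\ge1$ are, respectively, the left and right inequalities in
\begin{equation}\label{growth}
L^{-1}K^p\phi(a)\le\phi(Ka)\le LK^q\phi(a)
\qquad\text{for all }a>0,\ K\ge1.
\end{equation}
A \textit{weak $\Phi$-function} is a non-decreasing function with (aInc)$_1$ such that $\phi(0)=\phi(0+)=0$ and $\phi(a)\to\infty$ as $a\to\infty$. In view of \eqref{growth}, our $\phi$ is positive on $(0,\infty)$.

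Note that $p>p_0\ge1$. In place of Young's inequality we use
\begin{equation}\label{young}
\phi_1(a)\,b\le\phi(a)+L\phi(b)\qquad\text{for all }a,b\ge0.
\end{equation}
This is clear if $b\le a$, and for $b>a$ it follows from $\phi_1(a)\le L\phi_1(b)$. Applying \eqref{growth} to both entries of the minimum in \eqref{D-def}, we also get
\begin{equation}\label{Dgrowth}
\D(Ka)\ge L^{-\frac{n+2}{2}}K^\beta\D(a)
\quad\text{for }K\ge1,
\qquad
\beta:=\min\big\{2,\tfrac{p(n+2)}{2}-n\big\}>0.
\end{equation}

\subsection{Mollification and the Sobolev--Poincar\'e inequality}

Fix $\kappa\in C_0^\infty(B_1)$ with $\kappa\ge0$ and $\int\kappa\,dx=1$. For $f\in L^1(Q_2)$ and $0<s<\frac12$, we mollify in space only:
\[
f_s(x,t):=\int_{B_1}f(x-sy,t)\kappa(y)\,dy,
\qquad (x,t)\in U:=B_{3/2}\times(-4,4).
\]
Then $\|f_s\|_{L^1(U)}\le\|f\|_{L^1(Q_2)}$, and $f_s\to f$ in $L^1(U)$ as $s\to0$. On a time slice where $f$ is in $W^{1,1}(B_2)$, we have $\partial_sf_s=-\int_{B_1} Df(x-sy,t)\,y\,\kappa(y)\,dy$. Therefore
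\begin{equation}\label{scales}
|f_\delta-f_h|\le\int_\delta^h|Df|_s\,ds
\qquad\text{for }0<\delta<h<\tfrac12.
\end{equation}

Since $1\le p_0<n$ and $\frac{np_0}{n-p_0}=2$, the Sobolev--Poincar\'e inequality \cite[Section~4.5.2]{EG92} reads
\begin{equation}\label{SP}
\|v\|_{L^2(B_2)}\le c\,\|Dv\|_{L^{p_0}(B_2)}
\qquad\text{for }v\in W^{1,1}(B_2,\R^N)\text{ with }\int_{B_2}v\,dx=0.
\end{equation}

\section{Energy and reverse H\"older type inequalities}\label{sec3}

From now on $u$ is a local weak solution, and we abbreviate
\[
F:=A(\cdot,u,Du),\qquad g:=|Du|,\qquad e:=\phi(|Du|).
\]
All that we need to know about these functions is that
\begin{equation}\label{pair}
\partial_tu=\dv F,\qquad |F|\le\Lambda\phi_1(g),\qquad F\cdot Du\ge\nu e.
\end{equation}
By \eqref{growth} and \eqref{young}, both $F$ and $g^{p_0}$ are locally integrable. The first lemma bounds the energy by a small multiple of the energy in a larger cylinder, plus terms of lower order.

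\begin{lemma}[Energy inequality]\label{lem:energy}
Suppose that \eqref{pair} holds in a neighborhood of $\overline{Q_2}$. Then, for every $h\in(0,\frac12)$,
\[
\int_{Q_1}e\,dz\le ch\int_{Q_2}e\,dz+ch^{-n-1}S^2,
\qquad\text{where }\ S:=\|F\|_{L^1(Q_2)}+\|g\|_{L^{p_0}(Q_2)}.
\]
\end{lemma}

\begin{proof}
Let $J\subset(-4,4)$ be the set of Lebesgue points of $t\mapsto u(\cdot,t)\in W^{1,1}(B_2,\R^N)$. It has full measure, so we can choose $\tau\in J\cap(-4,-1)$ with
\[
\int_{B_2}g(x,\tau)^{p_0}\,dx\le\int_{Q_2}g^{p_0}\,dz.
\]
Subtracting a constant from $u$ does not affect \eqref{pair}, so we may assume that $u(\cdot,\tau)$ has mean zero in $B_2$. Then \eqref{SP} gives
\begin{equation}\label{slice}
\|u(\cdot,\tau)\|_{L^2(B_2)}\le cS.
\end{equation}

Let $0<s<\frac12$ and $x\in B_{3/2}$. Testing the equation with the kernel $s^{-n}\kappa(\frac{x-\cdot}{s})$ times a function of $t$, we see that $u_s(x,\cdot)$ has the weak derivative $\dv F_s(x,\cdot)$. Thus
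\[
u_s(x,t)=u_s(x,\tau)+\int_\tau^t\dv F_s(x,\sigma)\,d\sigma
\qquad\text{for }t\in J,
\]
and we use this formula to define $u_s$ at the remaining times. Now $|u_s(x,\tau)|\le cs^{-n}S$ by \eqref{slice}, while $|\dv F_s(x,\sigma)|\le cs^{-n-1}\|F(\cdot,\sigma)\|_{L^1(B_2)}$. Hence
\begin{equation}\label{bounded}
|u_s|\le cs^{-n-1}S\quad\text{in }U.
\end{equation}

Take $\eta\in C_0^\infty(B_{3/2})$ with $0\le\eta\le1$, $\eta=1$ in $B_1$ and $|D\eta|\le4$. Put $V:=B_{3/2}\times(\tau,1)$, so that $Q_1\subset V\subset U$. For $0<\delta<h$, the function $u_\delta$ is bounded and absolutely continuous in $t$. We may therefore multiply $\partial_tu_\delta=\dv F_\delta$ by $\eta u_\delta$ and integrate by parts over $V$. Discarding the non-negative term at time $1$, we obtain
\begin{equation}\label{energy}
\int_V\eta\,F_\delta\cdot Du_\delta\,dz
\le\frac12\int_{B_{3/2}}|u_\delta(x,\tau)|^2\,dx+4\int_V|F_\delta||u_\delta|\,dz.
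\end{equation}
The first term on the right is at most $cS^2$, by \eqref{slice}.

For the second term, observe that $|F(z)|\,g(z')\le\Lambda L\,(e(z)+e(z'))$ for any two points $z,z'$, by \eqref{young}. Averaging in $z$ at scale $\delta$ and in $z'$ at scale $s$ gives
\begin{equation}\label{product}
|F_\delta|\,g_s\le\Lambda L\,(e_\delta+e_s)\quad\text{a.e.\ in }U.
\end{equation}
By \eqref{scales} and \eqref{bounded}, we have $|u_\delta|\le ch^{-n-1}S+\int_\delta^hg_s\,ds$ almost everywhere in $U$. Consequently,
\[
\begin{split}
\int_V|F_\delta||u_\delta|\,dz
&\le ch^{-n-1}S\int_U|F_\delta|\,dz+\Lambda L\int_\delta^h\!\int_U(e_\delta+e_s)\,dz\,ds\\
&\le ch^{-n-1}S^2+2\Lambda Lh\int_{Q_2}e\,dz.
\end{split}
\]

It remains to let $\delta\to0$ in \eqref{energy}, along a sequence for which $F_\delta$, $Du_\delta$ and $e_\delta$ converge almost everywhere. By \eqref{product} with $s=\delta$, the integrand on the left is dominated by $2\Lambda Le_\delta$, which converges in $L^1(U)$. The generalized dominated convergence theorem shows that the left-hand side tends to $\int_V\eta\,F\cdot Du\,dz$, and this is at least $\nu\int_{Q_1}e\,dz$.
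\end{proof}

The lower order terms receive little contribution from points where $g$ is very small or very large. This yields our substitute for the reverse H\"older inequality.

\begin{lemma}\label{lem:band}
There are constants $K_0\ge1$ and $c>0$, depending only on the data, with the following property. If $Q^\lambda_{2r}\Subset\Omega_I$ and
\begin{equation}\label{balance}
\fint_{Q^\lambda_{2r}}e\,dz\le\phi(\lambda)\le\fint_{Q^\lambda_r}e\,dz,
\end{equation}
then
\[
\phi(\lambda)\,|Q^\lambda_r|\le c\int_{Q^\lambda_{2r}\cap\{\lambda/K_0<g\le K_0\lambda\}}e\,dz.
\]
\end{lemma}

\begin{proof}
Translate the center of the cylinder to the origin, and replace $u$, $F$ and $\phi$ by
\[
\frac{u(rx,r^2t/\phi_2(\lambda))}{r\lambda},
\qquad
\frac{F(rx,r^2t/\phi_2(\lambda))}{\phi_1(\lambda)}
\qquad\text{and}\qquad
\frac{\phi(\lambda\,\cdot)}{\phi(\lambda)}.
\]
This preserves \eqref{growth} and \eqref{pair} with the same constants, and it reduces the lemma to the case $r=\lambda=\phi(1)=1$.

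In this case, Lemma~\ref{lem:energy} and \eqref{balance} give $|Q_1|\le ch|Q_2|+ch^{-n-1}S^2$. Fixing $h$ so small that $ch|Q_2|\le\frac12|Q_1|$, we get a positive lower bound for $S$. Since $|F|\le\Lambda\phi_1(g)$, it follows that
\begin{equation}\label{lower}
\int_{Q_2}\big(\phi_1(g)+g^{p_0}\big)\,dz\ge c_0
\end{equation}
for some $c_0>0$ depending only on the data.

Let $K\ge1$ and $\gamma:=\min\{1,p-p_0\}>0$. By \eqref{growth}, we have $\phi(a)\le La^p$ for $a\le1$, $a^p\le L\phi(a)$ for $a\ge1$, and $1\le LK^q\phi(a)$ for $a>1/K$. Recalling that $p_0\ge1$, we infer that
\[
\phi_1(a)+a^{p_0}\le
\begin{cases}
2LK^{-\gamma}&\text{if }a\le1/K,\\
2LK^{q+p_0}\phi(a)&\text{if }1/K<a\le K,\\
2LK^{-\gamma}\phi(a)&\text{if }a>K.
\end{cases}
\]
We insert this in \eqref{lower} and use $\int_{Q_2}e\,dz\le|Q_2|$ to find that
\[
c_0\le4LK^{-\gamma}|Q_2|+2LK^{q+p_0}\int_{Q_2\cap\{1/K<g\le K\}}e\,dz.
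\]
The claim follows on choosing $K=K_0$ so large that the first term on the right is at most $c_0/2$.
\end{proof}

\begin{remark}
Although we do not need it, the usual reverse H\"older inequality is an immediate consequence. For any $\vartheta\in(0,1)$ we have $e\le c\phi(\lambda)^{1-\vartheta}e^\vartheta$ where $g\le K_0\lambda$. So \eqref{balance} implies that
\[
\fint_{Q^\lambda_r}e\,dz\le2^{n+2}\phi(\lambda)\le\bigg(c\fint_{Q^\lambda_{2r}}e^\vartheta\,dz\bigg)^{1/\vartheta}.
\]
\end{remark}

\section{Proof of higher integrability}\label{sec4}

We turn to the proof of Theorem~\ref{mainthm}.

\textit{Step 1.}
Let $Q_{2\rho}\Subset\Omega_I$ and $m:=\fint_{Q_{2\rho}}e\,dz$. We may assume that $m>0$. Then $0<\D^{-1}(m)<\infty$, by $\D(t)\le t^2$ and \eqref{Dgrowth}. Hence there is $\lambda_0>0$ with
\begin{equation}\label{lambda0}
\D(\lambda_0)\ge m\quad\text{and}\quad\lambda_0\le2\D^{-1}(m).
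\end{equation}
Fix $K\ge K_0$, depending only on the data, such that
\begin{equation}\label{K}
K^p>L\quad\text{and}\quad K^\beta>L^{\frac{n+2}{2}}40^{n+2}.
\end{equation}
For $k=0,1,2,\dots$ we define
\[
\rho_k:=(1+2^{-k})\rho,\qquad
\lambda_k:=K^{2k}\lambda_0,\qquad
E_k:=\{z\in Q_{\rho_k}:g(z)>\lambda_k\},
\]
where the cylinders are concentric with $Q_{2\rho}$. The sets $E_k$ decrease, and our goal is to show that their energy decays geometrically.

\textit{Step 2.}
Fix $k$ and put
\[
\lambda:=K\lambda_k,\qquad
d:=\rho_k-\rho_{k+1}=2^{-k-1}\rho,\qquad
R:=\min\{1,\phi_2(\lambda)^{\frac12}\}\,d.
\]
If $w\in E_{k+1}$, then $Q^\lambda_R(w)\subset Q_d(w)\subset Q_{\rho_k}$. By \eqref{Dgrowth}, \eqref{lambda0} and \eqref{K},
\[
\D(\lambda)\ge L^{-\frac{n+2}{2}}K^{(2k+1)\beta}m>(40\cdot2^k)^{n+2}m=\frac{|Q_{2\rho}|}{|Q_{d/10}|}\,m.
\]
Since $\D(\lambda)=\lambda^2\min\{1,\phi_2(\lambda)^{\frac{n+2}{2}}\}$, this means that
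\[
\phi(\lambda)\,|Q^\lambda_{R/10}|=\lambda^2|Q_{R/10}|=\D(\lambda)\,|Q_{d/10}|>\int_{Q_{2\rho}}e\,dz.
\]
So the average of $e$ over $Q^\lambda_r(w)$ is less than $\phi(\lambda)$ for all $r\in[\frac R{10},R]$.

For almost every $w\in E_{k+1}$, this average tends to $e(w)$ as $r\to0$. Moreover, $e(w)\ge\phi(K\lambda)>\phi(\lambda)$ by \eqref{growth} and \eqref{K}. The average is continuous in $r$, so there is a largest $r_w\in(0,\frac R{10})$ at which it equals $\phi(\lambda)$. Thus
\begin{equation}\label{stop}
\fint_{Q^\lambda_{r_w}(w)}e\,dz=\phi(\lambda)
\quad\text{and}\quad
\fint_{Q^\lambda_r(w)}e\,dz<\phi(\lambda)\ \ \text{for }r_w<r\le R.
\end{equation}
Vitali's lemma selects from the cylinders $Q^\lambda_{2r_w}(w)$ a countable disjoint family $Q^\lambda_{2r_i}(w_i)\subset Q_{\rho_k}$ such that the cylinders $Q^\lambda_{10r_i}(w_i)$ cover almost all of $E_{k+1}$.

\textit{Step 3.}
By \eqref{stop}, Lemma~\ref{lem:band} applies to each $Q^\lambda_{2r_i}(w_i)$. As $K\ge K_0$, the set over which we integrate in that lemma is contained in
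\[
Q_{\rho_k}\cap\{\lambda_k<g\le\lambda_{k+1}\}\subset E_k\setminus E_{k+1}.
\]
Using \eqref{stop} with $r=10r_i$, then the lemma and the disjointness, we obtain
\[
\int_{E_{k+1}}e\,dz
\le\sum_i\int_{Q^\lambda_{10r_i}(w_i)}e\,dz
\le10^{n+2}\sum_i\phi(\lambda)\,|Q^\lambda_{r_i}|
\le c_1\int_{E_k\setminus E_{k+1}}e\,dz,
\]
where $c_1$ depends only on the data. We fill the hole by adding $c_1\int_{E_{k+1}}e\,dz$ to both sides. With $\theta:=c_1/(1+c_1)<1$, this gives $\int_{E_{k+1}}e\,dz\le\theta\int_{E_k}e\,dz$. By induction,
\begin{equation}\label{decay}
\int_{E_k}e\,dz\le\theta^k\int_{Q_{2\rho}}e\,dz\qquad\text{for all }k\ge0.
\end{equation}

\textit{Step 4.}
Choose $\epsilon>0$, depending only on the data, such that $K^{2q\epsilon}\theta<1$. On $\{g\le\lambda_0\}$ we have $e\le\phi(\lambda_0)$. The set $Q_\rho\cap\{\lambda_k<g\le\lambda_{k+1}\}$ lies in $E_k$, and on it $e\le LK^{2q(k+1)}\phi(\lambda_0)$. Summing over these sets and using \eqref{decay}, we arrive at
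\[
\int_{Q_\rho}e^{1+\epsilon}\,dz
\le\phi(\lambda_0)^\epsilon\bigg(1+L^\epsilon\sum_{k=0}^\infty K^{2q\epsilon(k+1)}\theta^k\bigg)\int_{Q_{2\rho}}e\,dz
\le c\,\phi(\lambda_0)^\epsilon\int_{Q_{2\rho}}e\,dz.
\]
Finally, $\phi(\lambda_0)\le2^qL\,\phi(\D^{-1}(m))$ by \eqref{lambda0} and \eqref{growth}. Division by $|Q_\rho|$ gives the estimate of Theorem~\ref{mainthm}. \qed

\end{document}
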